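\documentclass[11pt,reqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\hb}{\hat{\beta}_n}
\newcommand{\hl}{\hat{\lambda}_n}
\newcommand{\tl}{\tilde{\lambda}_n}
\newcommand{\tf}{\tilde{f}_n}
\newcommand{\hP}{\widehat{\Phi}_n}
\newcommand{\MM}{\mathbb{M}_n}
\newcommand{\BB}{\mathbb{B}_n}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\inprob}{\xrightarrow{p}}
\newcommand{\law}{\xrightarrow{d}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\unif}{\rightrightarrows}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short derivation of the limit distribution of\\ monotone baseline estimators in the Cox model}
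\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopuha\"a and Nane proved that, in the Cox model, the maximum likelihood estimator and the Grenander type estimator of a nondecreasing baseline hazard are asymptotically equivalent at a fixed point and converge at rate $n^{1/3}$ to a scaled Chernoff distribution.
We give a short proof of this theorem.
It rests on one exact identity that covers both estimators, in which the noise is a counting process martingale and the estimated regression coefficient only affects a monotone weight and a level.
No empirical process theory, strong approximation, argmax theorem or preliminary consistency of the estimators is needed, and the local smoothness assumptions reduce to differentiability at a single point.
The limit theorems for a nonincreasing baseline hazard and a nonincreasing baseline density follow from the same argument.
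\end{abstract}

\section{Introduction}
\label{sec:intro}

Estimators of a monotone density or failure rate were introduced by Grenander~\cite{Gre} and by Marshall and Proschan~\cite{MP}, and Prakasa Rao~\cite{PR69,PR70} found that they converge pointwise at rate $n^{1/3}$ to a non-Gaussian limit.
Many later results of this kind start from the switching relation of Groeneboom~\cite{Gro} and combine it with a strong approximation, as Huang and Wellner~\cite{HW} did for censored data, or with the empirical process theory of Kim and Pollard~\cite{KP}.
A survey is given in~\cite{DL}.

In the Cox model~\cite{Cox}, a consistent monotone estimator of the baseline hazard $\lambda_0$ was given by Chung and Chang~\cite{CC}.
The distribution theory is due to Lopuha\"a and Nane~\cite{LN}, who treated the maximum likelihood estimator $\hl$ and the slope $\tl$ of the convex minorant of the Breslow estimator.
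They first prove consistency of the Breslow estimator, of two convex minorants and of their slopes.
They then compare two local processes term by term with the help of bracketing entropy, verify the conditions of~\cite{KP}, prove tightness of each inverse process, and apply argmax theorems.

Several related tools are available.
The general limit theorems in~\cite{AH,WC,CJN} take local weak convergence and bounds on the cumulative process as hypotheses, which in the Cox model would remain to be verified.
A linear representation of the Breslow estimator is given in~\cite{LNb}.
Closest to the present paper are Lopuha\"a and Musta~\cite{LM}, who bound the tails of the inverse processes by martingale arguments, and Durot and Musta~\cite{DM}, who obtain exponential bounds and a Brownian approximation for increments of the Breslow estimator.
These two papers have other aims and work under global smoothness assumptions.
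As pointed out in~\cite{DM}, the obstacle to a direct martingale argument is the dependence created by the risk sets and the estimated regression coefficient.

The present paper avoids any expansion of the Breslow estimator.
In the notation of Sections~\ref{sec:def} and~\ref{sec:mart}, whether $\hl(x_0)$ or $\tl(x_0)$ exceeds a level $\ell$ is decided by the process with differential
\begin{equation}
\label{eq:key}
w_n\big(\mathrm{d}N_n-\ell\,\hP\dd u\big)
=
w_n\dd\MM+w_n\Phi_n\Big(\lambda_0-\ell\,\frac{\hP}{\Phi_n}\Big)\dd u .
\end{equation}
Here $w_n=1/\hP$ for $\tl$, and $\hl$ corresponds to the same weight frozen at $x_0$.
The weight is not predictable, but it is monotone, so it can be removed from the martingale $\MM$ path by path.
In the drift, the risk set $\Phi_n$ is a positive factor, so its rate of convergence plays no role, and the ratio $\hP/\Phi_n$ moves the level by only $o_p(n^{-1/3})$.
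As a result, one integration by parts gives the localization, the local limit and the equivalence of the estimators together.

The other ingredients are known.
The martingale is that of Aalen~\cite{Aal} and Andersen and Gill~\cite{AG}, and Lemma~\ref{lem:switch} is a form of the switching relation.
Localization by monotonicity and a maximal inequality is classical, see e.g.~\cite{Wri,Dur}.
Equivalence is deduced from a degenerate joint limit as in~\cite{HW,LN}, and the device leading to~\eqref{eq:moment} is taken from~\cite{LN}.
No result of~\cite{LN}, and no limit theorem for isotonic estimators, is used.

Section~\ref{sec:def} describes the model and the estimators, and Section~\ref{sec:main} states the theorems.
Section~\ref{sec:mart} contains the probabilistic input, and Section~\ref{sec:local} analyzes processes of the form~\eqref{eq:key}.
The theorems are proved in Section~\ref{sec:limit}.
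An appendix recalls why the partial likelihood estimator is $\sqrt n$-consistent.

\section{Definitions and assumptions}
\label{sec:def}

We observe $n$ independent copies $(T_i,\Delta_i,Z_i)$ of $(T,\Delta,Z)$, where $Z\in\RR^p$, $T=\min(X,C)$ and $\Delta=\{X\le C\}$; a set in braces also stands for its indicator.
Given $Z$, the times $X$ and $C$ are independent, nonnegative and absolutely continuous, and $X$ has hazard $\lambda_0(x)\e^{\beta_0'Z}$.
Write $\Lambda_0(x)=\int_0^x\lambda_0\dd u$, $F_0=1-\e^{-\Lambda_0}$ and $f_0=\lambda_0\e^{-\Lambda_0}$.
The standing assumptions are those of~\cite{LN}.
\begin{description}
\item[\normalfont(A1)] The right end points $\tau_F,\tau_G,\tau_H$ of the supports of $X,C,T$ satisfy $\tau_H=\tau_G<\tau_F\le\infty$.
\item[\normalfont(A2)] For some $\varepsilon>0$, $\sup_{|\beta-\beta_0|\le\varepsilon}\EE\big[|Z|^2\e^{2\beta'Z}\big]<\infty$.
\end{description}
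By (A1), $\tau_H$ and $\Lambda_0(\tau_H)$ are finite.
With $\eta=\varepsilon/\sqrt p$ we have $\e^{\beta_0'z+\eta|z|}\le\sum_b\e^{b'z}$, where $b$ runs through $\beta_0+\{-\eta,\eta\}^p$.
Hence (A2) implies
\begin{equation}
\label{eq:moment}
\EE\big[(1+|Z|)\,\e^{\beta_0'Z+\eta|Z|}\big]<\infty .
\end{equation}

As in~\cite{LN}, $\hb$ is the maximizer of the partial likelihood, which is understood to be well defined with probability tending to one.
Its $\sqrt n$-consistency is classical and is quoted in~\cite{LN} from Tsiatis~\cite{Tsi}; see also the appendix.
The only property of $\hb$ that we use is
\begin{equation}
\label{eq:beta}
\hb-\beta_0=o_p(h),\qquad\text{where throughout } h=n^{-1/3}.
\end{equation}

Define
\[
N_n(x)=\frac1n\sum_{i=1}^n\Delta_i\{T_i\le x\},
\qquad
\Phi_n(\beta,x)=\frac1n\sum_{i=1}^n\{T_i\ge x\}\e^{\beta'Z_i},
\qquad
\Phi(\beta,x)=\EE\,\Phi_n(\beta,x),
\]
and abbreviate $\Phi=\Phi(\beta_0,\cdot)$, $\Phi_n=\Phi_n(\beta_0,\cdot)$ and $\hP=\Phi_n(\hb,\cdot)$.
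These three functions are nonincreasing and left continuous, and $\Phi$ is continuous and positive on $[0,\tau_H)$.
The cumulative exposure and the Breslow estimator are
\[
W_n(x)=\int_0^x\hP\dd u,
\qquad
\Lambda_n(x)=\int_0^x\frac{\mathrm{d}N_n}{\hP},
\qquad 0\le x\le T_{(n)},
\]
where $T_{(1)}<\dots<T_{(n)}$ are the ordered follow-up times.
For $x\le y$, the integral $\int_x^y=-\int_y^x$ extends over $(x,y]$.

We fix $x_0\in(0,\tau_H)$.
Almost surely the $T_i$ are distinct and differ from $x_0$, and $T_{(n)}\to\tau_H$.
So whenever $\tau\in(x_0,\tau_H)$ is fixed, we may work on the event $T_{(n)}>\tau$.
We write $g_n\unif g$ if $\sup_{[0,\tau]}|g_n-g|\inprob0$ for every $\tau<\tau_H$.

\subsection{Increasing baseline hazard}
\label{subsec:incr}

The Grenander type estimator $\tl$ is the left derivative of the greatest convex minorant (GCM) of $\Lambda_n$ on $[0,T_{(n)}]$.
The maximum likelihood estimator $\hl$ maximizes
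\begin{equation}
\label{eq:lik}
\int\log\lambda\dd N_n-\int\lambda\dd W_n
\end{equation}
over nondecreasing $\lambda\ge0$, where as usual the unbounded term containing $\log\lambda(T_{(n)})$ is left out.
Given its values at the $T_i$, the best $\lambda$ is the smallest one, which vanishes before $T_{(1)}$ and equals a constant $\lambda_i$ on $[T_{(i)},T_{(i+1)})$.
Then~\eqref{eq:lik} becomes $\sum_{i<n}(d_i\log\lambda_i-e_i\lambda_i)$, where $d_i$ and $e_i$ are the masses that $N_n$ and $W_n$ give to this interval.
Such a sum is maximized by the slopes of the GCM of the cumulative sum diagram of the pairs $(e_i,d_i)$, see~\cite[Theorems~1.2.1 and~1.5.1]{RWD}.
In other words, $\hl(x_0)$ is the slope at $W_n(x_0)$ of the GCM of the curve $(W_n(x),N_n(x))$, $0\le x\le T_{(n)}$.

\subsection{Decreasing baseline hazard and density}
\label{subsec:decr}

For a nonincreasing hazard, the maximizer of~\eqref{eq:lik} is constant on the intervals $(T_{(i-1)},T_{(i)}]$, where $T_{(0)}=0$.
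Both estimators are then described as above, with the least concave majorant (LCM) in place of the GCM.
A nonincreasing $f_0$ is estimated by the left derivative $\tf$ of the LCM of $F_n=1-\e^{-\Lambda_n}$ on $[0,T_{(n)}]$.

\section{Main results}
\label{sec:main}

Let $\WW$ be a standard two-sided Brownian motion with $\WW(0)=0$.
Brownian motion plus a strictly convex parabola has almost surely a unique point of minimum~\cite[Lemma~2.6]{KP}.
The law of
\[
\mathbb{C}=\argmin_{t\in\RR}\{\WW(t)+t^2\}
\]
is the Chernoff distribution; it is symmetric.
The first theorem contains the main theorem of~\cite{LN}, which is Theorem~2 there.

\begin{theorem}
\label{thm:incr}
Assume (A1) and (A2). Let $\lambda_0$ be nondecreasing, and differentiable at $x_0\in(0,\tau_H)$ with $\lambda_0(x_0)>0$ and $\lambda_0'(x_0)>0$.
Then the estimators of Section~\ref{subsec:incr} satisfy
\begin{equation}
\label{eq:limit}
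n^{1/3}\left|\frac{\Phi(\beta_0,x_0)}{4\lambda_0(x_0)\lambda_0'(x_0)}\right|^{1/3}
\big(\hl(x_0)-\lambda_0(x_0)\big)\law\mathbb{C}
\end{equation}
and
\begin{equation}
\label{eq:equiv}
n^{1/3}\big(\tl(x_0)-\hl(x_0)\big)\inprob0 .
\end{equation}
In particular, \eqref{eq:limit} is true for $\tl$ as well.
\end{theorem}

The next two results contain Theorems~3 and~4 of~\cite{LN}.

\begin{theorem}
\label{thm:decr}
Assume (A1) and (A2). Let $\lambda_0$ be nonincreasing, and differentiable at $x_0\in(0,\tau_H)$ with $\lambda_0(x_0)>0$ and $\lambda_0'(x_0)<0$.
Then the estimators of Section~\ref{subsec:decr} satisfy~\eqref{eq:limit} and~\eqref{eq:equiv}.
\end{theorem}

\begin{theorem}
\label{thm:dens}
Assume (A1) and (A2). Let $f_0$ be nonincreasing, and differentiable at $x_0\in(0,\tau_H)$ with $f_0(x_0)>0$ and $f_0'(x_0)<0$. Then
\[
n^{1/3}\left|\frac{\Phi(\beta_0,x_0)}{4f_0(x_0)f_0'(x_0)(1-F_0(x_0))}\right|^{1/3}
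\big(\tf(x_0)-f_0(x_0)\big)\law\mathbb{C}.
\]
\end{theorem}

In~\cite{LN} it is assumed in addition that $\lambda_0$ (or $f_0$), $\Phi$ and $x\mapsto\PP(T\le x,\Delta=1)$ are continuously differentiable near $x_0$.
This will not be needed.
In each of the three theorems $\lambda_0$ is continuous and positive at $x_0$, and we assume this, together with (A1) and (A2), from now on.

\section{Risk sets and the basic martingale}
\label{sec:mart}

We begin with the two facts about risk sets that~\eqref{eq:key} calls for.

\begin{lemma}
\label{lem:risk}
We have $\Phi_n\unif\Phi$ and $h^{-1}(\hP/\Phi_n-1)\unif0$.
\end{lemma}

\begin{proof}
The law of large numbers gives $\Phi_n\to\Phi$ pointwise, and this is uniform because $\Phi_n$ is monotone and $\Phi$ is continuous.
If $|\hb-\beta_0|\le\eta$, the mean value theorem gives
\[
\sup_x|\hP(x)-\Phi_n(x)|\le|\hb-\beta_0|\,\frac1n\sum_{i=1}^n|Z_i|\,\e^{\beta_0'Z_i+\eta|Z_i|},
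\]
which is $o_p(h)$ by~\eqref{eq:moment} and~\eqref{eq:beta}.
Finally, on $[0,\tau]$ we have $\Phi_n\ge\Phi_n(\tau)\inprob\Phi(\tau)>0$.
\end{proof}

Consider the filtration generated by all covariates and by the events and censorings observed up to time $x$.
The processes $m_i(x)=\Delta_i\{T_i\le x\}-\e^{\beta_0'Z_i}\Lambda_0(x\wedge T_i)$ are orthogonal square integrable martingales with predictable variation $\e^{\beta_0'Z_i}\Lambda_0(x\wedge T_i)$; see~\cite{AG} or~\cite[Chapters~1 and~2]{FH}.
Their average satisfies
\begin{equation}
\label{eq:mart}
\MM(x)=N_n(x)-\int_0^x\Phi_n\lambda_0\dd u,
\qquad
\langle\MM\rangle(x)=\frac1n\int_0^x\Phi_n\lambda_0\dd u .
\end{equation}
Set $\MM=\lambda_0=0$ on the negative half-line, and define
\[
\BB(t)=h^{-2}\big[\MM(x_0+ht)-\MM(x_0)\big],\qquad t\in\RR .
\]
We use the martingale central limit theorem in the following form (\cite{Reb}, \cite[Theorem~II.5.1]{ABGK}).
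If square integrable martingales on $[0,b]$ start at zero, have jumps bounded by constants tending to zero, and have predictable variations that tend to $c^2t$ in probability for each $t$, then they converge in distribution to $c\,\WW$ in $D[0,b]$.

\begin{lemma}
\label{lem:mart}
For every $K>0$, $\BB\law\sqrt{\lambda_0(x_0)\Phi(x_0)}\,\WW$ in $D[-K,K]$. Moreover,
\[
R_n=\sup_{t\in\RR}\frac{|\BB(t)|}{1+|t|}=O_p(1).
\]
\end{lemma}

\begin{proof}
The process $\BB(t)-\BB(-K)$, $t\ge-K$, is a martingale with jumps of size $h^{-2}/n=h$.
By~\eqref{eq:mart} and Lemma~\ref{lem:risk}, its predictable variation is
\[
\frac1h\int_{x_0-hK}^{x_0+ht}\Phi_n\lambda_0\dd u\inprob\lambda_0(x_0)\Phi(x_0)\,(t+K).
\]
Apply the central limit theorem and subtract the value at $t=0$ to get the first claim.
Doob's inequality for the same martingale gives
\[
\EE\sup_{|t|\le K}\BB(t)^2\le\frac{16}{h}\int_{x_0-hK}^{x_0+hK}\Phi\lambda_0\dd u\le c_0K,
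\]
where $c_0$ depends neither on $n$ nor on $K$, since $\Phi\lambda_0$ is integrable on $\RR$ and bounded near $x_0$.
Taking $K=2^k$, we find $\EE R_n^2\le\sum_{k\ge0}4^{1-k}c_02^k=8c_0$.
\end{proof}

\section{Local processes}
\label{sec:local}

The slope of a convex minorant is a zero of a monotone function, namely the difference of two infima.
This allows us to work with values of minima rather than with their locations.

\begin{lemma}
\label{lem:switch}
On $[0,b]$, let $A$ be continuous and strictly increasing, and let $\Gamma$ be a step function with finitely many jumps, none of them at $x_0\in(0,b)$.
Let $\theta$ be the slope at $A(x_0)$ of the GCM of the curve $(A,\Gamma)$, and put
\[
S^\ell(x)=\int_{x_0}^x(\mathrm{d}\Gamma-\ell\dd A),
\qquad
d(\ell)=\inf_{x\ge x_0}S^\ell(x)-\inf_{x\le x_0}S^\ell(x).
\]
Then $d(\ell)>0$ implies $\theta>\ell$, and $d(\ell)<0$ implies $\theta<\ell$.
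\end{lemma}

\begin{proof}
The GCM is polygonal and has no vertex at $A(x_0)$.
The line through its edge at that point lies below the curve and meets the closure of the curve on both sides of $A(x_0)$.
Hence $d(\theta)=0$.
As $\ell$ increases, $S^\ell(x)$ decreases for $x>x_0$ and increases for $x<x_0$, so $d$ is nonincreasing.
\end{proof}

For all our estimators, the process $S^\ell$ will have the form
\begin{equation}
\label{eq:S}
S_n(x)=\int_{x_0}^xw_n\dd\MM+\int_{x_0}^xq_n(u)\big[\theta_0(u)-\theta_0(x_0)-h\,a_n(u)\big]\dd u,
\qquad 0\le x\le T_{(n)} .
\end{equation}
Here $\theta_0$ is nonrandom, nondecreasing and integrable on $(0,\tau_H)$, with $\gamma=\theta_0'(x_0)>0$, and $w_n,q_n,a_n$ are random functions, not necessarily adapted, with the following properties.
\begin{description}
\item[\normalfont(B1)] $a_n\unif a$ for a constant $a$, and $q_n\unif q$ for a nonrandom, continuous and positive function $q$ on $[0,\tau_H)$ with $q(x_0)=1$.
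\item[\normalfont(B2)] $w_n$ is left continuous and $w_n(x_0)\inprob w_0$ for a constant $w_0$. The total variation of $w_n$ is $O_p(1)$ on $[0,\tau]$ for each $\tau<\tau_H$, and $o_p(1)$ on $[x_0-Kh,x_0+Kh]$ for each $K$.
\end{description}
Property (B2) holds if $w_n$ is left continuous and monotone and $w_n\unif w$ for a nonrandom continuous $w$, because the variation of a monotone function is the difference of its end values.
It is also preserved under products.

\begin{lemma}
\label{lem:local}
Let $S_n$ be as in~\eqref{eq:S}, with (B1) and (B2), and put $\ZZ_n(t)=h^{-2}S_n(x_0+ht)$.
Fix $\tau\in(x_0,\tau_H)$. Then
\begin{enumerate}[(i)]
\item $\sup_{|t|\le K}\big|\ZZ_n(t)-w_0\BB(t)-\tfrac12\gamma t^2+at\big|\inprob0$ for every $K>0$;
\item $\lim_{K\to\infty}\liminf_{n\to\infty}\PP\big(S_n(x)>0\text{ for all }x\in[0,\tau]\text{ with }|x-x_0|\ge Kh\big)=1$;
\item $S_n(\tau)\inprob\kappa(\tau)=\int_{x_0}^\tau q\,[\theta_0-\theta_0(x_0)]\dd u$, which is positive and nondecreasing in $\tau$.
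\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ZZ_n=I_n+J_n$, according to the two terms in~\eqref{eq:S}, and let $V_n(t)$ be the total variation of $w_n$ between $x_0$ and $x_0+ht$.
The paths of $\MM$ have bounded variation, so we can integrate $w_n-w_n(x_0)$ by parts against $\MM-\MM(x_0)$, path by path. This gives
\begin{equation}
\label{eq:parts}
\big|I_n(t)-w_n(x_0)\BB(t)\big|\le2V_n(t)\,R_n\,(1+|t|).
\end{equation}
Furthermore,
\[
J_n(t)=\int_0^tq_n(x_0+hs)\big[g_n(s)-a_n(x_0+hs)\big]\dd s,
\qquad
g_n(s)=\frac{\theta_0(x_0+hs)-\theta_0(x_0)}{h}.
\]
Since $g_n(s)\to\gamma s$ uniformly on compact sets and $R_n=O_p(1)$, part (i) follows from (B1) and (B2).

For (ii), fix $K\ge1$ and put $c=\frac12\min_{[0,\tau]}q$.
By monotonicity, $sg_n(s)\ge0$ for all $s$, and for large $n$ we have $|g_n(s)|\ge\gamma K/4$ whenever $|s|\ge K/2$.
With probability tending to one, $q_n\ge c$ on $[0,\tau]$.
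In that case, for all $|t|\ge K$ with $x_0+ht\in[0,\tau]$,
\[
\ZZ_n(t)\ge|t|\Big(\frac{c\gamma K}{8}-Q_n\Big),
\qquad
Q_n=\sup_{[0,\tau]}|q_na_n|+2R_n\big(|w_n(x_0)|+2\overline V_n\big),
\]
where $\overline V_n$ is the total variation of $w_n$ on $[0,\tau]$.
As $Q_n=O_p(1)$ does not depend on $K$, this proves (ii).

Finally, \eqref{eq:parts} with $t=(\tau-x_0)/h$ shows that the first term of $S_n(\tau)$ is $O_p(h)$.
The second term tends to $\kappa(\tau)$ by (B1), and the integrand of $\kappa$ is positive on $(x_0,\tau_H)$.
\end{proof}

\section{Limit distribution}
\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:incr}]
\emph{Step 1: the identity.}
Take $w_n\equiv1/\hP(x_0)$ for $\hl$ and $w_n=1/\hP$ for $\tl$.
In either case the estimator at $x_0$ is the slope $\theta$ of Lemma~\ref{lem:switch} for $\mathrm{d}A=w_n\hP\dd u$ and $\mathrm{d}\Gamma=w_n\dd N_n$, because multiplying both coordinates of a curve by the same positive constant does not change slopes.
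Fix $a\in\RR$, let $\ell=\lambda_0(x_0)+ha$, and let $S_n=S^\ell$.
Substitution of~\eqref{eq:mart} gives~\eqref{eq:key}, which is~\eqref{eq:S} with
\[
\theta_0=\lambda_0,
\qquad
q_n=w_n\Phi_n,
\qquad
a_n=a+\ell\,h^{-1}\big(\hP/\Phi_n-1\big).
\]
By Lemma~\ref{lem:risk}, (B1) holds with $q=\Phi/\Phi(x_0)$ for $\hl$ and with $q\equiv1$ for $\tl$.
Both weights are monotone, so (B2) holds, with the same constant $w_0=1/\Phi(x_0)$.

\smallskip
\emph{Step 2: the end of the support.}
Since $\kappa$ is positive and nondecreasing, we can choose $\tau$ so close to $\tau_H$ that $\kappa(\tau)>\lambda_0(x_0)(\tau_H-\tau)$.
To the right of $x_0$ we have $\mathrm{d}\Gamma\ge0$ and $w_n\hP\le1$, so
\[
\inf_{\tau\le x\le T_{(n)}}S_n(x)\ge S_n(\tau)-|\ell|(\tau_H-\tau)\inprob\kappa(\tau)-\lambda_0(x_0)(\tau_H-\tau)>0 .
\]
Combined with Lemma~\ref{lem:local}(ii), this yields
\begin{equation}
\label{eq:positive}
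\lim_{K\to\infty}\liminf_{n\to\infty}
\PP\big(S_n(x)>0\text{ for all }x\in[0,T_{(n)}]\text{ with }|x-x_0|\ge Kh\big)=1 .
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.}
Let $\sigma^2=w_0^2\lambda_0(x_0)\Phi(x_0)$ and $\ZZ(t)=\sigma\WW(t)+\frac12\gamma t^2$, and put
\[
D(a)=\inf_{t\ge0}\{\ZZ(t)-at\}-\inf_{t\le0}\{\ZZ(t)-at\}.
\]
Let $\widehat D_n(a)$ and $\widetilde D_n(a)$ denote $\inf_{t\ge0}\ZZ_n-\inf_{t\le0}\ZZ_n=h^{-2}d(\ell)$ for the two estimators.
We claim that for all $a,b\in\RR$,
\begin{equation}
\label{eq:joint}
\big(\widehat D_n(a),\widetilde D_n(b)\big)\law\big(D(a),D(b)\big).
\end{equation}
If all infima are restricted to $|t|\le K$, this follows from Lemmas~\ref{lem:mart} and~\ref{lem:local}(i), since an infimum is Lipschitz for the uniform norm and both coordinates involve the same process $w_0\BB$.
All processes vanish at $t=0$.
Hence, by~\eqref{eq:positive} and because $\WW(t)/t\to0$ as $|t|\to\infty$, the probability that the restriction changes one of the infima tends to zero when first $n\to\infty$ and then $K\to\infty$.
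This proves~\eqref{eq:joint}.

\smallskip
\emph{Step 4: identification of the limit.}
Let $U(a)$ be the unique point of minimum of $\ZZ(t)-at$.
Almost surely $U(a)\ne0$, because $\liminf_{t\downarrow0}\WW(t)/t=-\infty$.
So almost surely $D(a)\ne0$, and $D(a)>0$ exactly when $U(a)<0$.
Completing the square and using the stationarity of Brownian increments gives $U(a)\eqd U(0)+a/\gamma$.
Thus $\PP(D(a)>0)=\PP(\xi>a)$, where $\xi=-\gamma U(0)$.
Since $D$ is nonincreasing, Lemma~\ref{lem:switch} and~\eqref{eq:joint} show that for all $a,b\in\RR$,
\[
\PP\big(\hl(x_0)>\lambda_0(x_0)+ha,\ \tl(x_0)>\lambda_0(x_0)+hb\big)
\to\PP\big(D(a)>0,\,D(b)>0\big)=\PP(\xi>a\vee b).
\]
That is, $n^{1/3}\big(\hl(x_0)-\lambda_0(x_0),\,\tl(x_0)-\lambda_0(x_0)\big)\law(\xi,\xi)$, which gives~\eqref{eq:equiv}.
Rescaling time by $(2\sigma/\gamma)^{2/3}$ shows that $\xi\eqd(4\sigma^2\gamma)^{1/3}\mathbb{C}$.
As $\sigma^2=\lambda_0(x_0)/\Phi(x_0)$ and $\gamma=\lambda_0'(x_0)$, we obtain~\eqref{eq:limit}.
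\end{proof}

For concave majorants Step~2 has to be replaced, because large jumps of $\Lambda_n$ near $\tau_H$ could now affect the slope at $x_0$.
The next lemma excludes such jumps.

\begin{lemma}
\label{lem:end}
For all $\tau\in(0,\tau_H)$ and $\delta>0$,
\[
\limsup_{n\to\infty}\PP\big(\Lambda_n(T_{(n)})-\Lambda_n(\tau)>\delta\big)\le\frac{\e}{\delta}\big[\Lambda_0(\tau_H)-\Lambda_0(\tau)\big].
\]
\end{lemma}

\begin{proof}
Define $N_n^*$ and $\Phi_n^*$ like $N_n$ and $\Phi_n$, keeping only the terms with $|Z_i|^3\le n$.
Since $\PP(\Delta=1\mid Z)\le\Lambda_0(\tau_H)\e^{\beta_0'Z}$, it follows from~\eqref{eq:moment} that
\[
\PP(N_n^*\ne N_n)\le n\,\PP(\Delta=1,|Z|^3>n)\le\Lambda_0(\tau_H)\,\EE\big[|Z|^3\e^{\beta_0'Z}\{|Z|^3>n\}\big]\to0 .
\]
If $|\hb-\beta_0|\le h$, then $\hP\ge\Phi_n^*/\e$.
So with probability tending to one,
\[
\Lambda_n(T_{(n)})-\Lambda_n(\tau)\le\e\int_\tau^{\tau_H}\frac{\{\Phi_n^*>0\}}{\Phi_n^*}\dd N_n^* .
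\]
The integrand is predictable and $N_n^*$ has compensator $\int\Phi_n^*\dd\Lambda_0$, so the integral has expectation at most $\Lambda_0(\tau_H)-\Lambda_0(\tau)$.
Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decr}]
Let $A,\Gamma,\ell,S_n$ be as in Step~1.
Minus the estimator is the slope of the GCM of $(A,-\Gamma)$, and the process that belongs to this curve and the level $-\ell$ is $-S_n$.
It has the form~\eqref{eq:S} with $\theta_0=-\lambda_0$ and with $-w_n,q_n,-a_n$ in place of $w_n,q_n,a_n$, so Lemma~\ref{lem:local} applies to it.
For large $n$ we have $\ell>0$, and $\mathrm{d}\Gamma\le\mathrm{d}\Lambda_n$ to the right of $x_0$. Therefore
\begin{equation}
\label{eq:enddecr}
\inf_{\tau\le x\le T_{(n)}}\big(-S_n(x)\big)\ge-S_n(\tau)-\big[\Lambda_n(T_{(n)})-\Lambda_n(\tau)\big].
\end{equation}
By Lemma~\ref{lem:local}(iii) and Lemma~\ref{lem:end}, the probability that the right-hand side is not positive has upper limit at most $2\e[\Lambda_0(\tau_H)-\Lambda_0(\tau)]/\kappa(\tau)$, which tends to zero as $\tau\uparrow\tau_H$.
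With Lemma~\ref{lem:local}(ii), this proves~\eqref{eq:positive} for $-S_n$.
Steps~3 and~4 now apply to $-\hl$ and $-\tl$, with $\gamma=|\lambda_0'(x_0)|$, and the symmetry of $\mathbb{C}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Here $A(x)=x$, $\Gamma=F_n$ and $\ell=f_0(x_0)+ha$.
Comparing jumps, we see that $\mathrm{d}F_n=w_n\dd N_n$, where
\[
w_n(x)=\e^{-\Lambda_n(x-)}\cdot n\big(1-\e^{-1/(n\hP(x))}\big).
\]
So by~\eqref{eq:mart}, $S_n=S^\ell$ is given by the right-hand side of~\eqref{eq:S} with $f_0$ in place of $\theta_0$ and
\[
q_n=w_n\Phi_n\e^{\Lambda_0},\qquad a_n=a+\ell\,h^{-1}(1/q_n-1).
\]
To check (B1) and (B2), write
\[
\Lambda_n(x)-\Lambda_0(x)=\int_0^x\frac{\mathrm{d}\MM}{\hP}+\int_0^x\big(\Phi_n/\hP-1\big)\dd\Lambda_0 .
\]
On $[0,\tau]$, integration by parts bounds the first term by $2\sup|\MM|/\hP(\tau)$, which is $O_p(n^{-1/2})$ by Doob's inequality.
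The second term is uniformly $o_p(h)$ by Lemma~\ref{lem:risk}.
Also, the second factor of $w_n$ equals $1/\hP+O_p(1/n)$ uniformly on $[0,\tau]$.
It follows that $h^{-1}(q_n-1)\unif0$, which gives (B1) with $q\equiv1$.
Both factors of $w_n$ are monotone and left continuous with continuous limits, which gives (B2) with $w_0=(1-F_0(x_0))/\Phi(x_0)$.

Since $\mathrm{d}F_n\le\mathrm{d}\Lambda_n$, inequality~\eqref{eq:enddecr} remains valid.
The proof of Theorem~\ref{thm:decr} thus applies to $-\tf$, with $\theta_0=-f_0$, $\gamma=|f_0'(x_0)|$ and
\[
\sigma^2=w_0^2\lambda_0(x_0)\Phi(x_0)=\frac{f_0(x_0)(1-F_0(x_0))}{\Phi(x_0)}.\qedhere
\]
\end{proof}

\section*{Appendix: the rate of the partial likelihood estimator}

The bound $\hb-\beta_0=O_p(n^{-1/2})$ is an input to~\cite{LN} as well as to this paper.
It is usually stated for studies in which a positive fraction of the subjects is at risk at the end of follow-up; see~\cite{Tsi,AG} and the discussion in~\cite{DMb}.
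For completeness we check that the concavity argument of~\cite{AG} works under (A1) and (A2).

The estimator $\hb$ maximizes the concave function
$L_n(\beta)=n^{-1}\sum_i\Delta_i\beta'Z_i-\int\log\Phi_n(\beta,u)\dd N_n(u)$.
Let $\overline Z_n(\beta,u)$ and $\Sigma_n(\beta,u)$ be the mean and covariance matrix of the $Z_i$ under weights proportional to $\{T_i\ge u\}\e^{\beta'Z_i}$. Then
\[
\nabla L_n(\beta_0)=\frac1n\sum_{i=1}^n\int\big(Z_i-\overline Z_n(\beta_0,u)\big)\dd m_i(u),
\qquad
-\nabla^2L_n(\beta)=\int\Sigma_n(\beta,u)\dd N_n(u).
\]
The $m_i$ are orthogonal and a variance is at most a second moment, so
$\EE|\nabla L_n(\beta_0)|^2\le n^{-1}\Lambda_0(\tau_H)\EE[|Z|^2\e^{\beta_0'Z}]$, which is $O(1/n)$ by~\eqref{eq:moment}.

Among the $\tau<\tau_H$ with $\PP(T\le\tau,\Delta=1)>0$, there is one for which the subspace of all $v$ such that $v'Z$ is almost surely constant on $\{T\ge\tau\}$ is trivial.
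Otherwise these nested subspaces would share a vector $v\ne0$, the function $L_n$ would almost surely be constant in the direction $v$, and $\hb$ would not be well defined.
For large $c$, the corresponding subspace for the event $\{T\ge\tau,|Z|\le c\}$ is trivial too.
For $u\le\tau$ and $|\beta-\beta_0|\le\eta$,
\[
v'\Sigma_n(\beta,u)v\ge
\frac{\e^{-c(|\beta_0|+\eta)}\min_{y\in\RR}n^{-1}\sum_i\{T_i\ge\tau,|Z_i|\le c\}(v'Z_i-y)^2}
{n^{-1}\sum_i\e^{\beta_0'Z_i+\eta|Z_i|}} .
\]
By the law of large numbers, the right-hand side converges to a positive definite quadratic form in $v$, and $N_n(\tau)$ has a positive limit.
So there is $\rho>0$ such that, with probability tending to one, $-\nabla^2L_n\ge\rho I$ on the ball $|\beta-\beta_0|\le\eta$.
Taylor's formula and concavity then give $|\hb-\beta_0|\le2|\nabla L_n(\beta_0)|/\rho$ as soon as this bound is less than $\eta$.
Hence $\hb-\beta_0=O_p(n^{-1/2})$.

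\end{document}
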